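\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Rigid frameworks on surfaces with any number of coincident points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rank of the rigidity matrix of a framework on a surface in $\R^3$ when an arbitrary set of vertices occupies one point and the framework is otherwise generic. The answer is a deletion-contraction formula, valid on every irreducible algebraic surface which has a nontrivial infinitesimal isometry. On the cylinder it extends a theorem of Jackson, Kaszanitzky and Nixon from two coincident points to any number. On cones, tori and the other surfaces with one ambient motion it solves a problem which they left open for two points.
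\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ on a surface $\M\subset\R^3$ consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\M$. The \emph{type} $\ell$ of $\M$ is the dimension of the space of infinitesimal isometries of $\R^3$ tangent to $\M$. Planes and spheres have type 3 and circular cylinders have type 2. Circular cones, tori, the remaining surfaces of revolution and non-circular cylinders have type 1. Generic rigidity is understood whenever $\ell\geq1$, see \cite{NOP,NOP2}.

We study frameworks in which the vertices of a set $T\subseteq V$ have the same position and which are otherwise generic. Such frameworks arise in the study of global rigidity \cite{Cr,CJT,JKN}. We write $r_T(G)$ for the rank of their edge constraints and $r(G)$ for the generic rank. We call $G$ \emph{$T$-rigid} if $r_T(G)=2|V|-\ell$, and \emph{rigid} if $r(G)=2|V|-\ell$. Fekete, Jord\'an and Kaszanitzky \cite{FJK} settled the case $|T|=2$ in the plane. Jackson, Kaszanitzky and Nixon proved the following analogue.

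\begin{theorem}[\cite{JKN}]\label{thm:JKN}
On a cylinder, or a family of concentric cylinders,
$r_{\{u,v\}}(G)=\min\{r(G-uv),\,r(G/uv)+2\}$.
\end{theorem}

They left the corresponding problem for surfaces of type 1 open. Dewar, Hewetson and Nixon \cite{DHN} have since treated two coincident points in normed planes. Guler and Jackson \cite{GJ} treated three coincident points in the Euclidean plane and conjectured an extension to arbitrary $T$.

Given a partition $\cP$ of $T$, let $G/\cP$ be the simple graph obtained by deleting all edges inside $T$ and contracting each class of $\cP$ to a vertex. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\M$ be an irreducible algebraic surface of type $\ell\geq1$, let $G=(V,E)$ be a graph and let $\emptyset\ne T\subseteq V$. Then
\[
r_T(G)=\min_{\cP}\,\{\,r(G/\cP)+2(|T|-|\cP|)\,\},
\]
where $\cP$ ranges over the partitions of $T$. In particular, if $T\neq V$, then $G$ is $T$-rigid if and only if $G/\cP$ is rigid for every $\cP$.
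\end{theorem}

When $|T|\leq3$ each partition contracts at most one set. For $|T|=4$ it is no longer enough to contract one subset of $T$, either on the cylinder or in the plane. For families of concentric cylinders we obtain the formula only when the radii avoid a proper algebraic set, so for exceptional radii Theorem \ref{thm:JKN} is not superseded.

The proofs in \cite{FJK,GJ,JKN} rely on vertices of small degree outside $T$, which need not exist when $T$ is large. Our main operation instead moves a further vertex into the coincident point. Section \ref{sec:surfaces} contains the geometric background. In Section \ref{sec:count} we define the counts and describe what can obstruct this operation. Section \ref{sec:char} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:further} gives examples and open problems.

\section{Frameworks on surfaces}\label{sec:surfaces}

Let $\M$ be an irreducible algebraic surface and let $n(P)$ be the gradient of its defining polynomial. An \emph{infinitesimal isometry} is a vector field $\zeta(P)=b+\Omega\times P$. Those tangent to $\M$ form a space $\kk$ of dimension $\ell\ge1$. A \emph{flex} of $(G,p)$ assigns a tangent vector $\mu_x$ at $p_x$ to each $x\in V$ so that $(p_x-p_y)\cdot(\mu_x-\mu_y)=0$ for all $xy\in E$. Ranks refer to these $|E|$ equations in $2|V|$ unknowns. A flex is \emph{trivial} on a set of vertices if it agrees there with an element of $\kk$.

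Points of $\M$ are \emph{generic} if their coordinates satisfy no algebraic relations over the field of definition of $\M$ except those implied by its equation. Linear equations whose coefficients are rational in some parameters have maximum rank at generic parameters. We may therefore prove independence by specialising the parameters or by passing to a limit. If a space of infinitesimal isometries properly contains $\kk$, then tangency at a further generic point lowers its dimension. In particular,
\begin{equation}\label{eq:five}
\text{an infinitesimal isometry tangent to $\M$ at five generic points lies in $\kk$.}
\end{equation}

The next observation is standard. It underlies \cite{Con} and is applied to coincident frameworks in \cite{Cr}.

\begin{lemma}\label{lem:diff}
Let $R$ be a matrix depending polynomially on generic parameters, and let $\partial$ be a partial derivative. If $cR=0$ and $Rm=0$, then $c(\partial R)m=0$.
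\end{lemma}

\begin{proof}
The rank is locally constant, so $m$ extends to a smooth local solution of $Rm=0$. Differentiate and multiply by $c$.
\end{proof}

\subsection{Coincident realisations}

Suppose $\ell\in\{1,2\}$. Fix a generic point $p_0$, which will be the position of $T$. Identify its tangent plane with $\R^2$ by an orthonormal basis and let $n_0$ be a unit normal. For generic $P\in\M$ write
\[
P-p_0=\lambda\,(a+hn_0),\qquad a=(\alpha,1)\in\R^2 .
\]
We call $a$ the \emph{direction} of $P$. Since $\M$ is not a cone with vertex $p_0$, the numbers $\alpha$ and $h$ are algebraically independent.

We use isomorphisms $\iota_P$ from $\R^2$ to the tangent plane at $P$ satisfying
\begin{equation}\label{eq:iota}
(P-p_0)\cdot\iota_Pv=(P-p_0)\cdot v\quad(v\in\R^2),\qquad \iota_P\zeta(p_0)=\zeta(P)\quad(\zeta\in\kk).
\end{equation}
If $\ell=2$, the second condition defines $\iota_P$ and implies the first. If $\kk=\R\xi$, define $\iota_P$ by the first condition together with
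\[
\det(n(P),\xi(P),\iota_Pv)=\det(n(p_0),\xi(p_0),v).
\]
The second condition then follows. In both cases $\iota_P$ is rational in $P$, and tends to the identity when $P\to p_0$ along the curve of points with a fixed generic direction.

Write $\mu_x=\iota_{p_x}m(x)$, with $\mu_t=m(t)$ for $t\in T$. Trivial flexes become constant maps $m$. By \eqref{eq:iota}, the edges from a vertex $y\notin T$ to $T$ say exactly that $a_y\cdot m$ is constant on $\{y\}\cup(N(y)\cap T)$, where $a_y$ is the direction of $p_y$.

\section{A count matroid}\label{sec:count}

We continue to assume that $\ell\in\{1,2\}$. The induction needs a class larger than graphs. A \emph{system} $\cS$ consists of:
\begin{itemize}
\item a finite set $V$ of \emph{nodes}, some of which may be \emph{looped} when $\ell=1$;
\item a simple graph with edge set $E$, whose vertices, called \emph{ports}, are each attached to a node, adjacent ports being attached to different nodes;
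\item a family of subsets of $V$, called \emph{hyperedges}, in which each port $y$ has its own member $H_y$ containing the node of $y$.
\end{itemize}
When $\ell=1$ we also require:
\begin{itemize}
\item[(P)] an unlooped node with a port $y$ has no other port and lies in no hyperedge except $H_y$.
\end{itemize}
A port without edges is discarded and its hyperedge is kept. For $X\subseteq V$, the system $\cS[X]$ has the edges and loops inside $X$ and the hyperedges $H\cap X$.

Give each port $y$ a generic position $p_y$ and give $H_y$ the direction $a_y$ of $p_y$. Give every other hyperedge $H$ a generic direction $a_H=(\alpha_H,1)$. A \emph{motion} is a map $m:V\to\R^2$ such that
\begin{itemize}
\item $(p_x-p_y)\cdot(\iota_{p_x}m(x)-\iota_{p_y}m(y))=0$ for each edge $xy$, where $m$ is evaluated at the node of the port;
\item $a_H\cdot m$ is constant on each hyperedge $H$, which counts as $|H|-1$ equations;
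\item $m(x)\in\R\xi(p_0)$ for each looped node $x$, which counts as one equation.
\end{itemize}
The system is \emph{independent} if these equations are linearly independent. Every system has an $\ell$-dimensional space of trivial motions.

Regard edges as pairs of nodes, and call edges and hyperedges \emph{constraints}. Given $D\subseteq E$, call the hyperedges and the edges in $D$ \emph{counted}. With $k^+=\max\{k,0\}$, put
\begin{gather*}
s_D(X)=2|X|-\sum_{K\text{ counted}}(|K\cap X|-1)^+,\\
s(X)=s_E(X)-|\{\text{looped nodes in }X\}|.
\end{gather*}
Thus $s(X)$ is the number of unknowns of $\cS[X]$ minus its number of equations. The system is \emph{$D$-sparse} if $s(X)\geq\ell$ and $s_D(X)\geq2$ for all nonempty $X$, and \emph{sparse} if it is $\emptyset$-sparse. A nonempty set $X$ is \emph{full} if $s(X)=\ell$, \emph{flat} if $s_D(X)=2$, and \emph{tight} if it is full or flat. Single nodes are flat.

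\begin{lemma}\label{lem:uncross}
Let $X$ and $Y$ be tight sets in a $D$-sparse system.
\begin{itemize}
\item[(a)] If $X\cap Y\neq\emptyset$, then $X\cup Y$ and $X\cap Y$ are tight, and every counted constraint which meets both $X$ and $Y$ meets $X\cap Y$. Both sets are full if $X$ and $Y$ are full, and $X\cap Y$ is flat if $Y$ is flat.
\item[(b)] If $X\cap Y=\emptyset$, then at most two counted constraints meet both sets. If two do, then $X\cup Y$ is tight, it is flat if $X$ and $Y$ are flat, and $X$ and $Y$ are not both full when $\ell=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_D$ be the number of counted constraints which meet $X$ and $Y$ but not $X\cap Y$. Then
\[
s_D(X)+s_D(Y)=s_D(X\cup Y)+s_D(X\cap Y)+b_D,
\]
and the same identity holds for $s$ with $b_E\geq b_D$ in place of $b_D$. This deals with two flat sets and with two full sets. If $X$ is full and $Y$ is flat, then, since $s_D-s$ is monotone, we obtain $s(X\cup Y)\leq\ell+2-s_D(X\cap Y)-b_D$. The assertions follow.
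\end{proof}

\subsection{Directing edges}

A sparse system is \emph{reduced} if
\begin{itemize}
\item[(R1)] $s(X)>\ell$ whenever $|X|\geq2$ and $X\neq V$;
\item[(R2)] $s_\emptyset(X)>2$ whenever $|X|\geq2$;
\item[(R3)] $E\neq\emptyset$, $|V|\geq3$ and each node has at most one port.
\end{itemize}
In a reduced system we identify each port with its node. By (P) and (R1), the two ends of an edge lie in no common hyperedge.

To \emph{direct} an edge $yx$ from its \emph{tail} $y$ to $x$ is to delete it and add $x$ to $H_y$. In this subsection we direct edges of a reduced system. The resulting systems are used only for counting, and need not satisfy (P).

Directing a counted edge $yx$ leaves $s(X)$ and $s_D(X)$ unchanged, unless $x\in X$, $y\notin X$ and $X$ meets $H_y$, in which case both fall by one. It therefore preserves $D$-sparsity unless some tight set $A$ contains $x$, avoids $y$ and meets $H_y$. We then say that $A$ \emph{blocks} the edge. Restoring a directed edge, or shrinking $D$, always preserves sparsity.

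\begin{lemma}\label{lem:grow}
Let $X$ be a tight set in a $D$-sparse system. Let $B$ be a set of ports such that every edge inside $B$ is counted or lies inside $X$. Then we can direct some edges inside $B$, preserving $D$-sparsity, and find a tight set $X'\supseteq X$ such that:
\begin{itemize}
\item[(a)] all new tails lie in $X'$, and every edge between $B\cap X'$ and $B\sm X'$ is directed out of $X'$;
\item[(b)] every counted constraint of the initial system which meets both $X$ and $X'\sm X$ is an edge inside $B$ or a hyperedge $H_y$ with $y\in B\cap X$;
\item[(c)] if $X$ is a single looped node, then $X'$ is flat.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $X'=X$. While there is an edge $yv$ with $y\in B\cap X'$ and $v\in B\sm X'$, direct it to $v$ if it is not blocked. If $A$ blocks it, then $A\cap X'=\emptyset$ by Lemma \ref{lem:uncross}(a). By Lemma \ref{lem:uncross}(b), $yv$ and $H_y$ are the only counted constraints meeting both $A$ and $X'$, and $X'\cup A$ is tight. Replace $X'$ by $X'\cup A$. The process ends with (a).

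Let $K$ be a constraint as in (b) which is not an edge inside $B$, and consider the first set $A$ that meets $K$. At that step $K=H_y$ for some $y\in B\cap X'$, and $y\in X$ because no earlier set $A$ meets $K$. In (c), the set $X'$ is inductively both flat and full. Hence each $A$ is flat by Lemma \ref{lem:uncross}(b), and so is $X'\cup A$.
\end{proof}

Call a nonempty set $Z$ of ports \emph{admissible} if directing into $Z$ all edges with exactly one end in $Z$ gives a system $\cS_Z$ which is $E(Z)$-sparse. Here $E(Z)$ is the set of edges inside $Z$. The next lemma says that if no single port is admissible, then there is a set of ports each of which is obstructed locally.

\begin{lemma}\label{lem:obstruct}
Let $\cS$ be a reduced system in which no single port is admissible. Then there are a nonempty set $Z$ of ports and a set $X^*\supseteq Z$ such that the following hold in $\cS[X^*]$ for every $x\in Z$.
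\begin{itemize}
\item[(a)] All neighbours of $x$ lie in $Z$, and $x$ lies in no hyperedge of size at least two except possibly $H_x$.
\item[(b)] There are $y\in N(x)$ and $Y\subseteq N(x)-y$ such that directing the edges from $Y$ to $x$ gives a sparse system. This system has a set $A$ which meets $H_y$ and satisfies $A\cap Z=\{x\}$. Moreover, either $s_\emptyset(A)=2$, or $A$ is full and $x$ is unlooped.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Case 1. There is an admissible set.} Choose a minimal one, $Z$, and work in $\cS_Z$ with $D=E(Z)$. For $x\in Z$, apply Lemma \ref{lem:grow} to $X=\{x\}$ and $B=Z$, obtaining a set $X_x$. The set $Z\sm X_x$ is admissible or empty, so $Z\subseteq X_x$ by minimality. Since $X_x$ contains all new tails, it is tight in $\cS_Z$. Hence $X^*=\bigcap_{x\in Z}X_x$ is tight, and it is flat if $Z$ contains a looped node.

By Lemma \ref{lem:grow}(b), no hyperedge of $\cS_Z$ other than $H_x$ contains $x$ and meets $X^*-x$. In particular, if $y\notin Z$ is adjacent to $x$ in $\cS$, then the enlarged hyperedge $H_y$ meets $X^*$ only in $x$. This proves (a), and shows that $\cS$ and $\cS_Z$ have the same equations on $X^*$. Now fix $x\in Z$.

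\smallskip\noindent
\textbf{Case 2. There is no admissible set.} Let $Z$ be the set of all ports and let $X^*=V$. As $Z$ is not admissible, some set has $s_E\leq1$. It follows that $\ell=1$ and that this set is full and has no loops, so it is $V$ by (R1). Thus (a) follows from (P). Fix $x\in Z$ and let $D$ be the set of edges at $x$. Each neighbour of $x$ lies in at most two counted constraints, so deleting it from a set containing $x$ does not increase $s_D$. Hence $\cS$ is $D$-sparse.

\smallskip
In both cases, direct edges towards $x$ for as long as $D$-sparsity is preserved, and let $Y$ be the set of their tails. Since $\{x\}$ is not admissible, some edges at $x$ remain, and all of them are blocked. Choose a remaining edge $yx$ and a set $A$ blocking it, with $|A|$ minimum. Lemma \ref{lem:uncross}(a) has two consequences.
\begin{itemize}
\item In Case 1 the set $A\cap X^*$ also blocks $yx$. So $A\subseteq X^*$, and $A$ is flat if $x$ is looped.
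\item No remaining edge $y'x$ has $y'\in A$. Indeed, if $A'$ blocks such an edge, then so does the smaller set $A\cap A'$.
\end{itemize}
It now suffices to prove that $A\cap Z=\{x\}$. Suppose that $v\in(A\cap Z)-x$.

In Case 2 we first enlarge $D$. Within $A$, the only counted constraint at $v$ is $H_v$. So $A$ is not flat, and must be full. Let $D'$ consist of the remaining edges not inside $A$, and suppose that $s_{D'}(X)\leq1$. Then $X$ is full and contains only edges of $D'$. If $X\cap A=\emptyset$, then $X$ is full in $\cS$, contrary to (R1). Otherwise $X\cap A$ is full and contains no edges, so $s_\emptyset(X\cap A)=1$, which is also impossible. The system is therefore $D'$-sparse, and we replace $D$ by $D'$.

In either case, apply Lemma \ref{lem:grow} to $X=A$ and $B=Z-x$. No remaining edge at $x$ has its other end in $A$, and by Lemma \ref{lem:grow}(b) none has its other end in $X'\sm A$. So all edges with exactly one end in $Z'=(Z\sm X')+x$ have been directed into $Z'$, and $Z'$ is admissible. Since $v\notin Z'$, this contradicts the hypothesis of the case or the choice of $Z$.
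\end{proof}

\section{Characterisation of the $T$-coincident rigidity matroid}\label{sec:char}

\begin{theorem}\label{thm:system}
Let $\ell\in\{1,2\}$. A system is independent if and only if it is sparse.
\end{theorem}

Necessity is immediate. If $\cS$ is independent, then so is $\cS[X]$. This system has $\ell$ independent trivial motions, and its hyperedge equations are satisfied by all constant maps.

For sufficiency we begin with two special cases. Without loops, the first is Whiteley's theorem on planar scenes \cite{Wh1} in another form. We include a short proof.

\begin{lemma}\label{lem:noedges}
A sparse system without edges is independent.
\end{lemma}

\begin{proof}
Suppose first that there are no loops. A dependence is a family of numbers $c_{H,v}$, $v\in H$, with $\sum_vc_{H,v}=0$ for each $H$ and $\sum_Hc_{H,v}a_H=0$ for each $v$. Choose a nonzero dependence of minimal support. Restrict each hyperedge to this support, let $X$ be the set of nodes which remain, and let $m=(m_1,m_2)$ solve the restricted equations.

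Lemma \ref{lem:diff}, applied to $\alpha_H$, gives $\sum_vc_{H,v}m_1(v)=0$. Since $a_H\cdot m$ is constant on the restricted hyperedge, also $\sum_vc_{H,v}m_2(v)=0$. So $(c_{H,v}m_i(v))$ is again a dependence for $i=1,2$, and minimality shows that $m$ is constant on $X$. The restricted equations thus have rank $2|X|-2$ and are dependent. Hence $s_\emptyset(X)\leq1$, a contradiction.

If there are loops, replace them by one hyperedge, consisting of the looped nodes, with direction orthogonal to $\xi(p_0)$. Then $s_\emptyset\geq2$ still holds, and a linear change of coordinates makes all directions generic. The new equations are therefore independent. Together with one loop equation, which fails for some constant map, they are equivalent to the original ones.
\end{proof}

The second special case is proved in the spirit of Bolker and Roth \cite{BR}.

\begin{lemma}\label{lem:k44}
Let $\ell=1$ and let $uv$ be an edge of $K_{4,4}$. Then $K_{4,4}-uv$ is $\{u,v\}$-rigid.
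\end{lemma}

\begin{proof}
Choose two disjoint edges avoiding $u$ and $v$, and let the ends of each tend to each other along generic tangent directions $d_1,d_2$. We obtain three generic points $q_0=p_0,q_1,q_2$, each carrying one vertex from either side. Write their velocities as $\zeta_i+\delta_i$ and $\zeta_i-\delta_i$. The limiting equations on these six vertices are
\[
(q_i-q_j)\cdot(\zeta_i-\zeta_j)=0,\qquad (q_i-q_j)\cdot(\delta_i+\delta_j)=0,\qquad d_1\cdot\delta_1=d_2\cdot\delta_2=0.
\]
So $\zeta_i=\zeta(q_i)$ for an infinitesimal isometry $\zeta$, and $(\delta_i)$ is a multiple $\lambda$ of a fixed solution $(\delta^0_i)$ with $\delta^0_1\neq0$.

Define $e(P)\in\R^3$ by $(P-q_i)\cdot(e(P)-\delta_i^0)=0$ for $i=0,1,2$. The two other vertices, at $P$ and $P'$, have velocities $\zeta(P)+\lambda e(P)$ and $\zeta(P')-\lambda e(P')$. The edge between them gives
\[
\lambda\,(P-P')\cdot(e(P)+e(P'))=0 .
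\]
Suppose that the coefficient of $\lambda$ vanishes identically. Letting $P'\to P$ shows that $e(P)$ is normal to $\M$. Now let $P\to q_1$ along a generic tangent direction $d$. Then $e(P)$ converges to a normal vector $e$ with $d\cdot e=d\cdot\delta_1^0$. Hence $\delta_1^0=0$, which is false. Thus $\lambda=0$, and $\zeta\in\kk$ by \eqref{eq:five}.
\end{proof}

Suppose now that Theorem \ref{thm:system} fails. Let $\cS$ be a dependent sparse system with $|E|$ minimum and, subject to this, with the fewest nodes and ports in total. We will use the following consequence of minimality and Lemma \ref{lem:noedges}. In a smaller sparse system every motion is trivial on each full set, and in any sparse system the hyperedge equations on a set $X$ with $s_\emptyset(X)=2$ force $m$ to be constant on $X$.

\begin{lemma}\label{lem:reduced}
The system $\cS$ is reduced, and no single port is admissible.
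\end{lemma}

\begin{proof}
We have $E\ne\emptyset$ by Lemma \ref{lem:noedges}. Suppose $|V|=2$. If $\ell=2$, there are at most two constraints, and they restrict the difference of the two velocities in different directions. If both nodes are looped, the only other equation is an edge $xy$, and $(p_x-p_y)\cdot\xi(p_y)\neq0$. Otherwise $\ell=1$ and some unlooped node lies in at most two constraints. These join its port to distinct generic points, so they are independent conditions on its velocity. In each case $\cS$ is independent. Hence $|V|\geq3$.

Let $X\neq V$ be full, with $|X|\geq2$. The equations of $\cS[X]$ are independent and say that $m$ is trivial on $X$. Contract $X$ to one node, looped if $\ell=1$, which inherits the ports of $X$. Contraction does not change the value of $s$ on supersets of $X$, and $s_\emptyset\geq s+1$ on sets containing a loop. So the contracted system is sparse. It is therefore independent, and hence so is $\cS$. This proves (R1).

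Next suppose that $s_\emptyset(X)=2$ and $|X|\geq2$. If $\ell=2$ or $X$ contains a loop, then $X$ is full and contains no edge, contrary to (R1). Otherwise $X$ has no ports, by (P), because each of its nodes lies in at least two hyperedges. We contract $X$ to an unlooped node and conclude as before. This proves (R2).

Suppose a node $u$ has two ports $x,x'$. Then $\ell=2$ or $u$ is looped, so by (R1) it shares at most one constraint with any other node. Specialise $p_{x'}=p_x$. This merges the two ports and their hyperedges, creates no parallel edges and preserves the number of equations. The counts fall by at most one, and only on sets avoiding $u$ with at least two nodes. By (R1) and (R2) the merged system is sparse. It is therefore independent, and so is $\cS$. This proves (R3).

Finally, suppose that $\{x\}$ is admissible. Let $p_x\to p_0$, keeping its direction fixed. The equations of $H_x$ do not change. By \eqref{eq:iota}, the equation of an edge $yx$ tends to $a_y\cdot(m(y)-m(x))=0$. The limit is thus the sparse system $\cS_{\{x\}}$. It satisfies (P), because $x$ is no longer a port, and it has fewer edges. So $\cS$ is independent, a contradiction.
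\end{proof}

An \emph{apex} of an edge $xy$ is a common neighbour of $x$ and $y$ or a node of $H_x\cap H_y$. By (R2) there is at most one apex of the second kind. It behaves as a common neighbour placed at $p_0$. The case of one apex in the next lemma is the familiar vertex splitting argument \cite{Wh2,NOP2}.

\begin{lemma}\label{lem:contract}
No edge of $\cS$ has exactly one or exactly two apexes.
\end{lemma}

\begin{proof}
Suppose $xy$ has $k\in\{1,2\}$ apexes $v_i$, with positions $P_i$. Form $\cS'$ by identifying $x$ and $y$ to a node $z$ with port at $q=p_y$, deleting $xy$ and duplicate edges, and merging $H_x$ with $H_y$. The node $z$ is looped if $x$ or $y$ is; by (R1) they are not both looped. This removes two unknowns and $k+1$ equations.

On sets avoiding $z$ the counts fall by at most one, and they do not change on single nodes. If $X\supseteq\{x,y\}$ has image $X'$, then
\begin{equation}\label{eq:contract}
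s(X')=s(X)-1+|\{\text{apexes in }X\}|.
\end{equation}
So $s\geq\ell$ in $\cS'$, and $s_\emptyset\ge2$ on sets avoiding $z$. When $\ell=1$, the node $z$ is looped or lies in only one hyperedge, which gives $s_\emptyset\geq2$ on the other sets too. Thus $\cS'$ is sparse, and hence independent.

Let $p_x\to q$ along a generic tangent direction $d$. The edge $xy$ and the apex $v_1$ force $m(x)=m(y)$ in the limit, so every limit of motions of $\cS$ is a motion of $\cS'$. If $k=1$, a dimension count shows that $\cS$ is independent. So $k=2$. As $\cS$ is dependent, its space of motions is at least as large as that of $\cS'$. Hence every motion of $\cS'$ is such a limit, for every generic $d$.

Fix a motion of $\cS'$, with velocities $\mu$ at $q$ and $\mu_i$ at $P_i$. Write $p_x=q+\varepsilon d+O(\varepsilon^2)$, and consider $(\mu_x-\mu_y)/\varepsilon$ for the approximating motions. Subtract the equations at $y$ from those at $x$, for the two apexes and for tangency. Since $q-P_1$, $q-P_2$ and $n(q)$ are linearly independent, the quotient converges to the vector $L(d)$ determined by
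\begin{equation}\label{eq:L}
(q-P_i)\cdot L(d)=d\cdot(\mu_i-\mu)\quad(i=1,2),\qquad n(q)\cdot L(d)=-\mu\cdot\partial_dn .
\end{equation}
The map $L$ is linear, and the edge $xy$ gives $d\cdot L(d)=0$. Hence $L(d)=\Omega\times d$ for some $\Omega$.

Put $\zeta(P)=\mu+\Omega\times(P-q)$. The first equations in \eqref{eq:L} say that $\mu_i-\zeta(P_i)$ is parallel to $n(q)$. It is also orthogonal to $P_i-q$, so it is zero. The last equation in \eqref{eq:L} says that the derivative of $\zeta\cdot n$ along $\M$ vanishes at $q$. The infinitesimal isometries for which $\zeta\cdot n$ and its derivative vanish at $q$ form a 3-dimensional space containing $\kk$. Tangency at the generic points $P_1,P_2$ therefore forces $\zeta\in\kk$.

So every motion of $\cS'$ is trivial on $\{z,v_1,v_2\}$. If $\ell=2$, adding a hyperedge $\{z,v_i\}$ makes $\cS'$ dependent, so $z$ and $v_i$ lie in a full set. If $\ell=1$, adding a loop shows in the same way that each of the three nodes lies in a full set. In this case two full sets which meet a common constraint have full union. Either way, some full set of $\cS'$ contains $z,v_1,v_2$. By \eqref{eq:contract} its preimage has $s=\ell-1$, a contradiction.
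\end{proof}

\begin{lemma}\label{lem:triple}
If $xy$ and $xy'$ are distinct edges of $\cS$, then $H_x\cap H_y\cap H_{y'}=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $t$ lies in all three hyperedges. Let $Y$ be the union of the components containing $y$ and $y'$ in the graph induced on $N(x)$. For $v\in Y$ the edge $xv$ has an apex, and hence at least three. So $Y$ induces a graph of minimum degree at least two. Therefore
\[
s(Y\cup\{x,t\})\leq2(|Y|+2)-2|Y|-3=1.
\]
Equality must hold, and $V=Y\cup\{x,t\}$ by (R1). It follows that $Y$ induces a 2-regular graph and that $H_v=\{v\}$ for $v\in Y\sm\{y,y'\}$. For such a $v$ the edge $xv$ has exactly two apexes, contrary to Lemma \ref{lem:contract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:system}]
Take $Z$ and $X^*$ from Lemma \ref{lem:obstruct}. Let $\cS^*$ be $\cS[X^*]$ with the edges and loops inside $Z$ deleted. For a motion $m$ of $\cS^*$ put $w_z=a_z\cdot m(z)$, $z\in Z$, and let $W\subseteq\R^Z$ be the space of all such vectors $w$. Call $w$ \emph{affine} on a set if there is a $v\in\R^2$ with $w_z=a_z\cdot v$ throughout that set.

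\smallskip\noindent
\textbf{Step 1. Each port in $Z$ gives a relation on $W$.}
Let $x\in Z$, and take $y,Y,A$ from Lemma \ref{lem:obstruct}(b). Suppose a motion $m$ of $\cS^*$ has $w_z=a_z\cdot v$ for all $z\in Y+x$. By Lemma \ref{lem:obstruct}(a) we may change $m(x)$ to $v$. Then $m$ satisfies the equations of the directed system on $A$, except possibly a loop at $x$. So $m$ is constant on $A$, by Lemma \ref{lem:noedges} or by minimality. Since $A$ meets $H_y$, we obtain $w_y=a_y\cdot v$.

It follows that, on $Y\cup\{x,y\}$, the unit vector at $y$ is not the sum of an element of $W$ and an affine vector. So there is a nonzero $c^x\in\R^Z$, supported on $x$ and its neighbours, which is orthogonal to $W$ and to all affine vectors. Let $Y_x$ be its support with $x$ removed. We claim that $|Y_x|\geq3$.

The support has at least three elements, so otherwise it is $\{x,y,y'\}$ for two neighbours $y,y'$ of $x$. Add a new node to $H_x$, $H_y$ and $H_{y'}$ in $\cS^*$. The relation $c^x$ shows that the resulting system is dependent, and it has fewer edges than $\cS$, so it is not sparse. Hence some set $X$ in $\cS^*$ meets all three hyperedges and has $s(X)=\ell$ or $s_\emptyset(X)=2$. By (R1) and (R2), $X$ is a single node. This contradicts Lemma \ref{lem:triple}.

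\smallskip
Choose a minimal nonempty $U\subseteq Z$ such that $Y_x\subseteq U$ for all $x\in U$. Let $F$ be the set of edges $xy$ with $x\in U$ and $y\in Y_x$. The arcs from $x$ to $Y_x$ form a strongly connected digraph on $U$. Put $\rho=|F|-|U|+1$, and let $W_U$ be the restriction of $W$ to $U$.

\smallskip\noindent
\textbf{Step 2. A lower bound for $\dim W_U$.}
Choose $f\in F$. If $\ell=2$, replace $f$ by a hyperedge of size two. If $\ell=1$, replace $f$ by a loop at an unlooped end of $f$, which exists by (R1). The resulting system $\cS^f$ is sparse, by (R1), and hence independent. So the equations of $F-f$ and the new equation are $|F|$ independent conditions on the motions of $\cS^*$. They involve only $m|_U$, which ranges over a space of dimension at most $\dim W_U+|U|$, and the trivial motions satisfy them. Therefore
\begin{equation}\label{eq:lower}
\dim W_U\geq\rho+\ell-1.
\end{equation}

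\noindent
\textbf{Step 3. An upper bound for $\dim W_U$.}
We use a zero forcing argument; compare \cite{GPRS}, where the same two extremal graphs occur. Grow a spanning tree of $(U,F)$ from any root, as follows. At each step \emph{expand} a reached vertex $x$ for which $Y_x$ has unreached elements, by making all of these children of $x$. The relations $c^x$ of the expanded vertices are linearly independent, since each involves a vertex absent from the earlier ones. So $\dim W_U$ is at most the number $L$ of leaves. Each leaf is incident with at least two of the $\rho$ non-tree edges, so $L\leq\rho$.

Comparing with \eqref{eq:lower}, we see that $\ell=1$ and that $\dim W_U=L=\rho$ for every such tree. Thus every non-tree edge joins two leaves, and every leaf $y$ has exactly three neighbours in $F$, all in $Y_y$. In particular, at any stage of any such process,
\begin{itemize}
\item[($*$)] if $x$ is reached and $Y_x$ has an unreached element, then $x$ has no reached neighbour in $F$ except its parent.
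\end{itemize}

Fix one tree. Its non-tree edges contain a cycle $y_1\dots y_g$ of leaves. Let $r_i$ be the parent of $y_i$. Start a new process by expanding $y_1,\dots,y_{g-2}$ in turn. By ($*$), the vertices $r_1,\dots,r_{g-2}$ are distinct. As $y_{g-1}$ is adjacent to the reached vertex $y_g$, ($*$) also shows that $r_{g-1}$ is one of them. The same holds after any cyclic shift of the indices. So $r_i=r_{i+2}$ for all $i$ modulo $g$, and $g\leq4$.

At this stage of the new process each $r_i$ has two reached neighbours, so by ($*$) no unreached vertex lies in $Y_{r_i}$. Hence $U$ consists of the $y_i$ and the $r_i$. Since $|Y_{r_i}|\ge3$, the graph $(U,F)$ is $K_4$ if $g=3$ and $K_{3,3}$ if $g=4$.

\smallskip\noindent
\textbf{Step 4. Every motion of $\cS$ is trivial on $U$.}
Suppose first that $(U,F)=K_4$. On $U$ the motion agrees with an infinitesimal isometry $\zeta$. Write $p_y-p_0=\lambda_y(a_y+h_yn_0)$. Since $(p_y-p_0)\cdot\zeta(p_y)=(p_y-p_0)\cdot\zeta(p_0)$, we have
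\[
w_y=a_y\cdot\zeta(p_0)+h_y\,n_0\cdot\zeta(p_0)\qquad(y\in U).
\]
The equations of $\cS^*$ depend on the positions of $U$ only through their directions. So there is a nonzero $c\in\R^U$, orthogonal to $W_U$ and to the affine vectors, whose entries lie in a field over which the $h_y$ are algebraically independent. Then $\sum_yc_yh_y\neq0$, and hence $n_0\cdot\zeta(p_0)=0$. Thus $\zeta$ is tangent at five generic points, and $\zeta\in\kk$ by \eqref{eq:five}.

Suppose next that $(U,F)=K_{3,3}$. Then $\dim W_U=4$, so the three relations $c^x$ with $x$ on one side are dependent. Hence one of them has $c^x_x=0$, and says that $w$ is affine on the other side. So $w$ is affine on each side. This means that the motion extends to two further vertices at $p_0$, each joined to one side. By Lemma \ref{lem:k44} it is trivial on $U$.

\smallskip
Every motion of $\cS$ therefore satisfies the loop equation added in Step 2, and is a motion of $\cS^f$. The two systems have equally many equations and $\cS^f$ is independent. So $\cS$ is independent, which is the final contradiction.
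\end{proof}

Let $G=(V,E)$ be a graph with no edges inside $T$. By Section \ref{sec:surfaces}, the flexes of its generic $T$-coincident framework are the motions of the system with node set $V$, the edges of $G-T$, and the hyperedges $H_y=\{y\}\cup(N(y)\cap T)$ for $y\notin T$. Each node outside $T$ lies in one hyperedge, so it suffices to check $s_\emptyset\geq2$ on subsets of $T$. An edge inside $T$ gives a zero equation. Writing $i(X)$ for the number of edges of $G$ inside $X$, we obtain the following.

\begin{cor}\label{cor:count}
Let $\ell\in\{1,2\}$. Then $r_T(G)=|E|$ if and only if $i(T)=0$ and every nonempty $X\subseteq V$ satisfies
\[
i(X)+\sum_{y\notin X\cup T}\bigl(|N(y)\cap X\cap T|-1\bigr)^+\leq
\begin{cases}2|X|-2&\text{if }X\subseteq T,\\ 2|X|-\ell&\text{otherwise.}\end{cases}
\]
\end{cor}

Since $s$ is submodular, these conditions can be tested in polynomial time, and the greedy algorithm then computes $r_T(G)$.

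\subsection{A deletion-contraction characterisation of $T$-rigidity}

We now allow $\ell=3$ as well. Call two vertices of $T$ \emph{tied} if they have the same velocity in every flex of a generic $T$-coincident framework.

\begin{lemma}\label{lem:untied}
If $i(T)=0$ and no two vertices of $T$ are tied, then $r_T(G)=r(G)$.
\end{lemma}

\begin{proof}
Suppose first that $\ell\leq2$. Let $I$ be a maximal independent edge set of the coincident framework, and let $e\in E\sm I$. By Corollary \ref{cor:count}, $I+e$ violates the count on some set $X$, and $I$ satisfies this count with equality. Every motion is constant on $X$, so $|X\cap T|\leq1$. The sum in the count then vanishes, and $I+e$ has more than $2|X|-\ell$ edges inside $X$. So $I+e$ is generically dependent. Hence $r(G)\leq|I|=r_T(G)\leq r(G)$.

Now let $\M$ be a plane, with $T$ at the origin. Let $C$ be a minimal dependent edge set, with dependence $\omega$, so that $\sum_y\omega_{xy}(p_x-p_y)=0$ at every vertex $x$. Let $\mu$ be a flex and let $J$ be the rotation through a right angle. For each $e=xy\in C$ there are a unique vector $b_e$ and scalar $\theta_e$ with $\mu_x=b_e+\theta_eJp_x$ and $\mu_y=b_e+\theta_eJp_y$.

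For $x\notin T$, Lemma \ref{lem:diff} gives $\sum_y\omega_{xy}(\mu_x-\mu_y)=0$, that is, $\sum_y\omega_{xy}\theta_{xy}(p_x-p_y)=0$. Let $\varphi$ be a linear functional on $\R^2$. Since $\varphi(b_{xy})=\varphi(\mu_x)-\theta_{xy}\varphi(Jp_x)$, we obtain
\[
\sum_y\omega_{xy}\,\varphi(b_{xy})\,(p_x-p_y)=0 .
\]
This also holds for $x\in T$, because then $b_{xy}=\mu_x$ for all $y$. So $(\omega_e\varphi(b_e))$ is a dependence, and minimality shows that $b_e$ is constant on $C$. All vertices of $T$ incident with $C$ are therefore tied. So there is at most one of them, and $C$ is generically dependent. Hence $r_T(G)=r(G)$.

The sphere reduces to the plane by central projection, which preserves the spaces of flexes \cite{SW} and preserves coincidences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may delete the edges inside $T$. For any partition $\cP$, a generic $T$-coincident framework of $G$ induces a framework of $G/\cP$, whose flexes lift to flexes of $G$. Hence
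\[
2|V|-r_T(G)\geq2(|V|-|T|+|\cP|)-r(G/\cP).
\]
Now let $\cP$ be the partition of $T$ into classes of tied vertices. Then every flex of $G$ arises by lifting, and no two of the coincident vertices of $G/\cP$ are tied. By Lemma \ref{lem:untied}, equality holds for this partition.
\end{proof}

\section{Concluding remarks}\label{sec:further}

\noindent\textbf{Partitions are needed.}
Let $T=\{u_1,v_1,u_2,v_2\}$. On the cylinder, take disjoint copies $R_i$ of $K_5-u_iv_i$ for $i=1,2$, and choose $y_i\in V(R_i)\sm T$. Add the edge $y_1y_2$, and two vertices $x_1,x_2$ with $N(x_i)=\{u_i,v_i,y_{3-i}\}$.

Contracting any one subset $S\subseteq T$ leaves a rigid graph. If $S$ meets both copies, their images are rigid and share a vertex. If $S\subseteq\{u_1,v_1\}$, the image of $R_1$ is joined to the rigid graph $R_2+x_2$ by two edges, and symmetrically. In each case the remaining vertices have two distinct neighbours. However, contracting both pairs $\{u_i,v_i\}$ leaves 10 vertices and only 17 edges, so the graph is not $T$-rigid.

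In the plane, use $R_i=K_4-u_iv_i$ and add a second edge between $R_1-T$ and $R_2-T$, disjoint from $y_1y_2$. All single contractions are again rigid, while the double contraction has 8 vertices and 12 edges. So the single-subset criterion which Guler and Jackson \cite{GJ} proved for $|T|=3$ does not extend to $|T|=4$.

\smallskip\noindent\textbf{One coincident point is needed.}
Place $u,v$ at one point and $u',v'$ at another. The 4-cycle $uu'vv'$ then has rank 3. The analogue of Theorem \ref{thm:main}, in which either or both pairs may be contracted, would predict rank 4.

\smallskip\noindent\textbf{Concentric cylinders.}
Assign a radius to each vertex, with equal radii on $T$. The counts of Corollary \ref{cor:count} are necessary for all radii. In cylindrical coordinates the relevant minors are polynomials in the radii, and we have shown that they are nonzero when the radii are equal. So, for each graph, Corollary \ref{cor:count} and Theorem \ref{thm:main} hold outside a proper algebraic set of radii. This covers nearly equal radii, and also algebraically independent radii, as in the family of cylinders induced by a generic point set in $\R^3$. We have not been able to exclude exceptional radii when $|T|\geq3$.

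\smallskip\noindent\textbf{Surfaces of type 0.}
We do not know whether Theorem \ref{thm:main} holds when $\ell=0$, for example on a general ellipsoid. To our knowledge even generic rigidity has not been characterised there. In our proof the bound \eqref{eq:lower} would become too weak to leave only $K_4$ and $K_{3,3}$.

\end{document}
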